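\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The attainable laws of the maximum of a Skorokhod embedding:
between the Perkins and Az\'ema-Yor solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which pairs of laws occur as the law of the terminal value and
the law of the maximum of a continuous martingale, or of a stopped Brownian
motion. The answer is an explicit family of inequalities which bound the
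variation of the quantity in Doob's maximal inequality. It is the counterpart
for continuous paths of a theorem of Kertz and R\"osler. The initial law may
be any integrable law, and the law of the maximum may be prescribed at several
dates. The same construction gives a closed-form consistency test for any
number of one-touch options.
\end{abstract}

\section{Introduction}

The study of the maximum of a martingale with a given terminal law goes back
to \citet{BD}. For continuous martingales the basic question is the following.
\begin{quote}
Let $B$ be a Brownian motion with running maximum $S$. For which laws $\mu$
and $\nu$ is there a stopping time $T$ with $B_T\sim\mu$ and $S_T\sim\nu$?
\end{quote}
If jumps are allowed the answer is known. \citet{KR} showed that a martingale
with terminal law $\mu$ can have maximum of law $\nu$ exactly when $\nu$ lies,
in the stochastic order, between $\mu$ and its Hardy-Littlewood transform.

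For continuous martingales the two ends of the set of attainable laws are
known. The greatest element comes from the embedding of \citet{AY} and the
least from that of \citet{Perkins}. The corresponding results for a general
initial law are due to \citet{Hobson} and \citet{HP}. However, not every law
between these two is attainable. \citet{Vallois} characterised the laws $\nu$
that are attainable for \emph{some} $\mu$, and \citet{Rogers} characterised
the \emph{joint} laws of $(B_T,S_T)$; see \citet[Section~10.3]{Obloj} for a
survey. Rogers' theorem turns our question into that of whether $\mu$ and
$\nu$ have a coupling of a certain kind, but does not say when they do.

The question also arises in finance, where $\mu$ is determined by call prices
and $\nu([s,\infty))$ is the price of a one-touch option with barrier $s$.
\citet{Tsuzuki} gives bounds relating two barriers. \citet{Spoida} shows that
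the prices for finitely many barriers are consistent if and only if the call
price function admits a suitable decomposition into convex functions, and
proposes to search for one by linear programming. As far as we know, no
criterion in terms of $\mu$ and $\nu$ alone has been given.

The purpose of this paper is to give one. Let $B_0=0$, let $\nu$ be a law on
$[0,\infty)$, and write $G(s)=\nu([s,\infty))$. For $k<s$ let
\[
V(k,s)=\sup_{k=u_0<\dots<u_J=s}\ \sum_{j=1}^J
\bigl[(u_{j-1}-k)G(u_{j-1})-(u_j-k)G(u_j)\bigr]^+
\]
be the downward variation of $u\mapsto(u-k)G(u)$ over $[k,s]$. We shall prove
that a finite, possibly randomised, stopping time with $B_T\sim\mu$ and
$S_T\sim\nu$ exists if and only if
\begin{equation}\label{eqn:intro}
\mu([s,\infty))\le G(s)\quad\text{and}\quad
V(k,s)\le\int_{(k,s)}(x-k)\,\mu(dx)\qquad\text{for all }k<s.
\end{equation}
No regularity or integrability is assumed. The stopped process is uniformly
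integrable exactly when, in addition, $\mu$ is centred and $sG(s)\to0$. In
that case Doob's inequality bounds each value of $(u-k)G(u)$ by
$\int(x-k)^+\mu(dx)$, whereas \eqref{eqn:intro} bounds the sum of all the
descents of this function.

The proof divides the range of the maximum into layers, as in \citet{Spoida}.
As in \citet{Rogers}, the paths which stop in a layer are first given the most
concentrated law possible and are then spread out. The main point is that
$\mu$ can be shared among the layers, from the lowest upwards, by cutting it
along pairs of tangents to its potential. Each cut preserves the inequalities
that are needed for the higher layers.

In Section~\ref{sec:construction} we build the laws attached to the layers. In
Section~\ref{sec:verification} we turn them into stopping times and prove the
main result, Theorem~\ref{thm:main}, which allows a general initial law and
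prescribes the maximum at $n$ dates. Theorem~\ref{thm:finite} is the version
for finitely many barriers. The law of $B$ itself is prescribed only at the
start and at the last date. In Section~\ref{sec:examples} we recover the
classical bounds, treat the maximum of $|B|$, and show that no test involving
a bounded number of barriers at a time can be sufficient.

\section{The Construction}\label{sec:construction}

Throughout, $B$ is a Brownian motion whose initial law $\lambda$ is
integrable. The filtration satisfies the usual conditions and may be larger
than that of $B$. When we say that stopping times exist, we mean that they do
so on some such filtered space. We put $S_t=\sup_{u\le t}B_u$ and
$H_s=\inf\{t\ge0:B_t\ge s\}$, with $H_{-\infty}=0$ and $H_\infty=\infty$, and
we write $x^-=\max(-x,0)$.

For a finite measure $\rho$ on $\R$, let $|\rho|$ be its mass. If
$\int x^+\rho(dx)<\infty$, we use its potential in the form of the call
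function
\[
C_\rho(k)=\int(x-k)^+\,\rho(dx).
\]
We write $\rho\preceq\rho'$ if $|\rho|=|\rho'|$ and $C_\rho\le C_{\rho'}$. The
following facts are standard.

\begin{prop}\label{prop:call}
\begin{enumerate}
\item[(i)] A function $C$ is the call function of a (unique) measure $\rho$ if
and only if it is convex, tends to $0$ at $+\infty$, and $C(k)/|k|$ has a
finite limit as $k\to-\infty$. This limit is $|\rho|$.
\item[(ii)] The left derivative of $C_\rho$ at $s$ is $-\rho([s,\infty))$.
\item[(iii)] As $k\downarrow-\infty$, $C_\rho(k)+k|\rho|$ decreases to
$\int x\,\rho(dx)\in[-\infty,\infty)$. In particular, if $\rho$ is integrable
and $\rho\preceq\rho'$, then $\rho'$ is integrable and its first moment is at
least that of $\rho$.
\end{enumerate}
\end{prop}

The data of the problem are a law $\mu$ for the terminal value and laws
$\nu_1,\dots,\nu_n$ for the maximum at $n$ successive dates. Let $\mu_s$
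denote the restriction of $\mu$ to $(-\infty,s)$. Put $\nu_0=\lambda$ and
$G_i(s)=\nu_i([s,\infty))$, with $G_i(-\infty)=1$ and $G_i(\infty)=0$. Since
the maximum increases and dominates the process, we must require
\begin{equation}\label{eqn:order}
G_0(s)\le G_1(s)\le\dots\le G_n(s),\qquad \mu([s,\infty))\le G_n(s).
\end{equation}
For $0\le i\le n$ and $k,s\in\R$ define
\begin{equation}\label{eqn:e}
e_i(k,s)=(s-k)^+G_i(s)+C_\lambda(s\vee k),
\end{equation}
and set $e_i(k,-\infty)=C_\lambda(k)$ and $e_i(k,\infty)=0$.

A \emph{grid} is a sequence $-\infty=b_0<b_1<b_2<\cdots$ which is either
infinite and tends to $\infty$, or is finite and ends with $\infty$. In the
second case we always assume that $\mu$ is integrable. The $j$th \emph{layer}
is $I_j=[b_{j-1},b_j)\cap\R$. Define
\begin{equation}\label{eqn:c}
d_{ij}(k)=e_i(k,b_{j-1})-e_i(k,b_j),\qquad
c_{ij}(k)=d_{ij}(k)+\max_{0\le r\le i}d_{rj}(k)^-.
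\end{equation}
These functions involve $G_1,\dots,G_n$ only through their values on the grid.
We shall see that $c_{ij}$ is the least possible call function for the
position, at date $i$, of the paths whose maximum then lies in $I_j$. The paths
in the first $J$ layers have to end below $b_J$, which suggests the condition
\begin{equation}\label{eqn:grid}
\sum_{j=1}^Jc_{nj}(k)\le C_{\mu_{b_J}}(k)\qquad\text{for all }k\in\R.
\end{equation}

We first check that the $c_{ij}$ are call functions. For $i\ge1$ let
$a_{ij}=G_i(b_j)-G_{i-1}(b_j)$. This is the mass which must first reach $b_j$
between dates $i-1$ and $i$. It vanishes when $b_j=\pm\infty$, and the
corresponding terms below are then omitted.

\begin{lemma}\label{lem:layer}
Suppose that \eqref{eqn:order} holds on the grid. Then $c_{ij}$ is the call
function of an integrable measure $\kappa_{ij}$ on $(-\infty,b_j)$, of mass
$G_i(b_{j-1})-G_i(b_j)$. The measure $\kappa_{0j}$ is the restriction of
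$\lambda$ to $I_j$, and for $i\ge1$
\begin{equation}\label{eqn:step}
\kappa_{i-1,j}+a_{i,j-1}\delta_{b_{j-1}}\ \preceq\
\kappa_{ij}+a_{ij}\delta_{b_j}.
\end{equation}
\end{lemma}

\begin{proof}
We have $e_0(k,s)=\int_{[s,\infty)}(x-k)^+\lambda(dx)$, which gives the case
$i=0$. Let $i\ge1$ and argue by induction. Since $c_{i-1,j}\ge d_{i-1,j}$, it
follows from \eqref{eqn:c} that
$c_{ij}-d_{ij}=\max(c_{i-1,j}-d_{i-1,j},-d_{ij})$. Hence $c_{ij}=f^+$, where
\begin{align*}
f(k)&=c_{i-1,j}(k)+d_{ij}(k)-d_{i-1,j}(k)\\
&=c_{i-1,j}(k)+a_{i,j-1}(b_{j-1}-k)^+-a_{ij}(b_j-k)^+.
\end{align*}
If $b_j=\infty$ we take
$\kappa_{ij}=\kappa_{i-1,j}+a_{i,j-1}\delta_{b_{j-1}}$.

Otherwise $f$ is convex on $(-\infty,b_j]$ and vanishes on $[b_j,\infty)$, so
$f^+$ is convex on $\R$. As $k\to-\infty$,
\[
f(k)/|k|\to|\kappa_{i-1,j}|+a_{i,j-1}-a_{ij}=G_i(b_{j-1})-G_i(b_j)\ge0,
\]
and $f^+(k)/|k|$ has the same limit. Thus $f^+$ is the call function of a
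measure $\kappa_{ij}$ with the stated mass. We have $0\le f^+\le c_{i-1,j}$ on
$I_j$, so the left derivative of $f^+$ at $b_j$ is zero and $\kappa_{ij}$ is
carried by $(-\infty,b_j)$. Finally, \eqref{eqn:step} is the inequality
$f\le f^+$, and integrability follows from Proposition~\ref{prop:call}(iii).
\end{proof}

Next we share $\mu$ among the layers. Two tangents to a call function whose
slopes differ by $w$ cut out an interval of quantiles of mass $w$, and they
meet above its barycentre. This is the picture of \citet{CW}, with the meeting
point of the tangents prescribed as in \citet{CH}. The piece which we cut out
is the \emph{shadow} of an atom in the sense of \citet{BJ}, in the one-sided
form of \citet{NS}, and the induction below is modelled on their associativity
of shadows. What we need in addition is that the $j$th piece stays below
$b_j$.

\begin{lemma}\label{lem:share}
Let $\mu$ be a finite measure and let $b_1\le b_2\le\cdots$ be a finite or
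infinite sequence in $(-\infty,\infty]$. If some $b_j$ is infinite, assume
that $\int x^+\mu(dx)<\infty$. Let $\eta_1,\eta_2,\dots$ be finite integrable
measures such that, for every $J$,
\begin{equation}\label{eqn:hall}
\sum_{j\le J}|\eta_j|\le|\mu_{b_J}|,\qquad
\sum_{j\le J}C_{\eta_j}\le C_{\mu_{b_J}}.
\end{equation}
Then there are measures $\theta_j$ on $(-\infty,b_j)$ with
$\eta_j\preceq\theta_j$ and $\sum_j\theta_j\le\mu$.
\end{lemma}

\begin{proof}
Suppose first that there are finitely many $\eta_j$, each a single atom. By
induction it is enough to find $\theta_1\le\mu_{b_1}$ with
$\eta_1\preceq\theta_1$ such that \eqref{eqn:hall} holds for $\mu-\theta_1$
and $\eta_2,\eta_3,\dots$

Write $\eta_1=w\delta_x$ with $w>0$. Let $Q$ be the quantile function of $\mu$
on $(0,|\mu|)$, and put $F=|\mu_{b_1}|\ge w$. For $0\le u\le F-w$ let
$y(u)=\int_u^{u+w}Q(v)\,dv$. This function is continuous and non-decreasing,
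with values in $[-\infty,\infty)$. If $v\in(F-w,F)$ and $k=Q(v)$, then
\eqref{eqn:hall} gives
\[
wx\le wk+C_{\mu_{b_1}}(k)=\int_{F-w}^F\max(Q(z),k)\,dz.
\]
Letting $v\downarrow F-w$ we obtain $wx\le y(F-w)$. Hence there is a least $u$
with $y(u)\ge wx$, and either $u=0$ or $y(u)=wx$. Let $\theta_1$ be the image
under $Q$ of Lebesgue measure on $(u,u+w)$. Then $\theta_1\le\mu_{b_1}$, and
$\eta_1\preceq\theta_1$ by Jensen's inequality.

Fix $J\ge2$ and put $\rho=\mu_{b_J}-\theta_1$. Clearly
$|\rho|\ge\sum_{2\le j\le J}|\eta_j|$. We must show that
\[
g=C_\rho-\sum_{2\le j\le J}C_{\eta_j}
\]
is non-negative, and we know that $g\ge C_{\eta_1}-C_{\theta_1}$. Let
$\beta\le\alpha$ be the endpoints, possibly infinite, of the support of
$\theta_1$. For $k\ge\alpha$ we have $C_{\theta_1}(k)=0$, so $g(k)\ge0$. Also
$g(k)\to0$ as $k\to\infty$. There are two cases.

If $u=0$, then $\rho$ does not charge $(-\infty,\alpha)$. On this interval the
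slope of $g$ is at most $-|\rho|+\sum_{2\le j\le J}|\eta_j|\le0$. Therefore
$g\ge0$ everywhere.

If $u>0$, then $\beta$ is finite, and for $k\le\beta$ we have
$C_{\theta_1}(k)=w(x-k)\le C_{\eta_1}(k)$, so $g(k)\ge0$. The measure $\rho$
does not charge $(\beta,\alpha)$. Hence $g$ is concave on this interval, and
again $g\ge0$ everywhere. This completes the atomic case.

In general, fix $N$ and keep only the first $N$ measures. Partition $\R$ by
the multiples of $1/N$ in $[-N,N]$, and let $\eta_j^N$ be obtained by moving
the mass of $\eta_j$ in each cell to its barycentre. Then
$C_{\eta_j^N}\le C_{\eta_j}$, with pointwise convergence as $N\to\infty$. List
all the atoms in order of increasing $j$, giving those of $\eta_j^N$ the bound
$b_j$. The atomic case yields measures $f_j^N\mu\succeq\eta_j^N$, where the
densities $f_j^N\ge0$ vanish on $[b_j,\infty)$ and $\sum_jf_j^N\le1$. Along a
subsequence, each $f_j^N$ converges weak$^*$ in $L^\infty(\mu)$ to some $f_j$.
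The functions $1$ and $(x-k)^+\mathbf 1_{\{x<b_j\}}$ belong to $L^1(\mu)$, so
the measures $\theta_j=f_j\mu$ have the required properties.
\end{proof}

\begin{cor}\label{cor:share}
Suppose that \eqref{eqn:order} holds on the grid and that \eqref{eqn:grid}
holds for every $J$. Then $\mu=\sum_j\theta_j$, where $\theta_j$ is an
integrable measure on $(-\infty,b_j)$ and $\kappa_{nj}\preceq\theta_j$.
\end{cor}

\begin{proof}
We have $\sum_{j\le J}|\kappa_{nj}|=1-G_n(b_J)\le|\mu_{b_J}|$, so
Lemma~\ref{lem:share} applies with $\eta_j=\kappa_{nj}$. The measure
$\sum_j\theta_j\le\mu$ has mass one, and so equals $\mu$.
\end{proof}

\section{The verification}\label{sec:verification}

We now show that the measures of the previous section are realised by stopping
times, that \eqref{eqn:grid} is necessary, and that we may let the mesh of the
grid tend to zero. We use the following form of the embedding theorem
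\citep{CW}. If $\rho\preceq\rho'$ are integrable laws with the same mean, then
a Brownian motion with initial law $\rho$ has a finite stopping time $\tau$
such that $B_\tau\sim\rho'$ and $B_{t\wedge\tau}$ is uniformly integrable.

\begin{lemma}\label{lem:move}
Let $\rho\preceq\rho'$ be integrable laws on $(-\infty,b]\cap\R$, where
$b\le\infty$, and let $B_0\sim\rho$. There is a finite stopping time
$\tau\le H_b$, determined by $B$ and an independent uniform variable, such
that $B_\tau\sim\rho'$ and $s\Pr(S_\tau\ge s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $x'$ be the mean of $\rho'$. By Proposition~\ref{prop:call},
$\max(C_\rho(k),x'-k)$ is the call function of a law $\rho''$ with mean $x'$,
and $\rho''\preceq\rho'$. In particular $\rho''$ does not charge
$(b,\infty)$. The difference $C_{\rho''}(k)-C_\rho(k)=(x'-k-C_\rho(k))^+$ is
non-increasing, so $\rho''$ dominates $\rho$ stochastically.

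Use the uniform variable to choose $Z\ge B_0$ with law $\rho''$. Wait until
$B$ hits $Z$, and then embed $\rho'$ in a uniformly integrable way. Neither
part of the path exceeds $b$. As $B$ exceeds a finite level $b$ immediately
after $H_b$, we have $\tau\le H_b$. Doob's inequality for the second part
gives $s\Pr(S_\tau\ge s)\le\E[B_\tau^+;S_\tau\ge s]\to0$.
\end{proof}

\begin{definition}\label{def:T}
Assume the hypotheses of Corollary~\ref{cor:share}. Put
$\kappa'_{ij}=\kappa_{ij}$ for $i<n$, and $\kappa'_{nj}=\theta_j$. Let
$T_0=0$. Starting from $T_{i-1}$, carry out the stages $j=1,2,\dots$ in turn.
If the current maximum is not in $I_j$, stage $j$ takes no time. If it is, run
$B$ according to the rule of Lemma~\ref{lem:move}, with a new uniform
variable, with $b=b_j$, and with $\rho,\rho'$ the normalisations of
\[
\kappa'_{i-1,j}+a_{i,j-1}\delta_{b_{j-1}}\quad\text{and}\quad
\kappa'_{ij}+a_{ij}\delta_{b_j}.
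\]
A stage for which these measures vanish is omitted. Let $T_i$ be the supremum
of the times at which the stages end.
\end{definition}

\begin{prop}\label{prop:suff}
The stopping times $T_1\le\dots\le T_n$ are finite, $B_{T_n}\sim\mu$, and
$\Pr(S_{T_i}\ge b_j)=G_i(b_j)$ for all $i$ and $j$.
\end{prop}

\begin{proof}
It suffices to prove, by induction on $i$, that $T_i$ is finite and that
\begin{equation}\label{eqn:joint}
\Pr(B_{T_i}\in dx,\ S_{T_i}\in I_j)=\kappa'_{ij}(dx).
\end{equation}
This is true for $i=0$. For the inductive step we follow the stages in order.
The paths which take part in stage $j$ are those with $S_{T_{i-1}}\in I_j$,
which have not yet moved, together with those brought to $b_{j-1}$ by stage
$j-1$. Their positions therefore have distribution
$\kappa'_{i-1,j}+a_{i,j-1}\delta_{b_{j-1}}$. After the stage the distribution
is $\kappa'_{ij}+a_{ij}\delta_{b_j}$.

The stage ends no later than the first visit to $b_j$, and $\kappa'_{ij}$ does
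not charge $b_j$. So mass $a_{ij}$ is passed on to stage $j+1$. The other
paths have distribution $\kappa'_{ij}$, have their maximum in $I_j$, and take
part in no later stage. Since $\sum_j|\kappa'_{ij}|=1$, almost every path is
left behind at some stage. Hence $T_i$ is finite and \eqref{eqn:joint} holds.
\end{proof}

\begin{prop}\label{prop:nec}
Let $T_1\le\dots\le T_n$ be any finite stopping times with $B_{T_n}\sim\mu$
and $S_{T_i}\sim\nu_i$. Then \eqref{eqn:order} holds, and for every grid
\eqref{eqn:grid} holds whenever $b_J<\infty$. If $B_{t\wedge T_n}$ is
uniformly integrable, it also holds when $b_J=\infty$.
\end{prop}

\begin{proof}
Only \eqref{eqn:grid} needs proof. Fix $k$, put $T_0=0$, and let $A$ be the
increasing part of the submartingale $(B-k)^+$, that is, half the local time
at $k$. For $s<\infty$, the process $(B-k)^+$ is dominated up to time $H_s$ by
the integrable variable $(B_0\vee s-k)^+$. Optional stopping gives
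\begin{align*}
C_\lambda(k)+\E A_{T_i\wedge H_s}&=\E(B_{T_i\wedge H_s}-k)^+\\
&=\E[(B_{T_i}-k)^+;S_{T_i}<s]+e_i(k,s).
\end{align*}
For the second equality, note that $B_{H_s}=B_0\vee s$ and
$(B_0\vee s-k)^+=(s-k)^++(B_0-s\vee k)^+$, where the last term vanishes unless
$H_s=0$. The display is trivially true for $s=-\infty$, and it holds for
$s=\infty$ in the uniformly integrable case.

Taking the difference between $s=b_j$ and $s=b_{j-1}$, we find
\[
\E[(B_{T_i}-k)^+;S_{T_i}\in I_j]=d_{ij}(k)+w_{ij},\qquad
w_{ij}=\E\bigl[A_{T_i\wedge H_{b_j}}-A_{T_i\wedge H_{b_{j-1}}}\bigr].
\]
Both $w_{ij}$ and the left-hand side are non-negative, so
$w_{ij}\ge d_{ij}(k)^-$. Moreover $w_{ij}$ is non-decreasing in $i$, being the
mean $dA$-measure of $[H_{b_{j-1}},H_{b_j}]\cap[0,T_i]$. It follows that
\[
\E[(B_{T_n}-k)^+;S_{T_n}\in I_j]\ge c_{nj}(k).
\]
Now sum over $j\le J$ and use $\{S_{T_n}<b_J\}\subseteq\{B_{T_n}<b_J\}$.
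\end{proof}

To remove the grid, define locally finite signed measures on $\R$ by
\[
\gamma_i^k(du)=\mathbf 1_{\{u>k\}}
\bigl[(u-k)\,\nu_i(du)-(G_i(u)-G_0(u))\,du\bigr].
\]
Integration by parts in \eqref{eqn:e} shows that
$\gamma_i^k([s,s'))=e_i(k,s)-e_i(k,s')$ for $s<s'<\infty$. Thus
$d_{ij}(k)=\gamma_i^k(I_j)$ when $b_j<\infty$. Let $\Lambda^k$ be the least
measure which dominates the negative parts of $\gamma_1^k,\dots,\gamma_n^k$;
we may leave out $\gamma_0^k$ because it is non-negative. Put
\[
\Gamma^k=\gamma_n^k+\Lambda^k.
\]

\begin{theorem}\label{thm:main}
Let $\lambda$ be an integrable law and let $\mu,\nu_1,\dots,\nu_n$ be
arbitrary laws on $\R$. There exist finite stopping times
$T_1\le\dots\le T_n$ with
\[
B_0\sim\lambda,\qquad B_{T_n}\sim\mu,\qquad
S_{T_i}\sim\nu_i\quad(1\le i\le n)
\]
if and only if \eqref{eqn:order} holds for all $s$ and
\begin{equation}\label{eqn:main}
\Gamma^k((k,s))\le\int_{(k,s)}(x-k)\,\mu(dx)\qquad\text{for all real }k<s.
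\end{equation}
\end{theorem}

\begin{remark}\label{rem:one}
When $n=1$, $\Gamma^k$ is the positive part of $\gamma_1^k$, so
$\Gamma^k((k,s))$ is the downward variation of $e_1(k,\cdot)$ over $[k,s]$.
Suppose also that $\lambda=\delta_0$ and that $\nu_1$ is carried by
$[0,\infty)$. Then $e_1(k,u)=(u-k)G_1(u)$ for $u\ge k\vee0$, and if $k<0$ both
functions are non-decreasing on $[k,0]$. Hence $\Gamma^k((k,s))=V(k,s)$, and
the theorem reduces to \eqref{eqn:intro}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the stopping times exist, and fix $k<s$. Apply
Proposition~\ref{prop:nec} to a grid with $b_1=k$ and $b_J=s$ which divides
$[k,s)$ into $2^N$ equal intervals. This gives
\[
\gamma_n^k((k,s))+\sum_{j=2}^J\max_{r}\bigl(\gamma_r^k(I_j)\bigr)^-
\le C_{\mu_s}(k).
\]
Let $h_r$ be the density of $\gamma_r^k$ on $[k,s)$ with respect to a common
finite dominating measure $\pi$, and let $h_r^N$ be its $\pi$-average over the
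intervals. The sum above equals $\int\max_r(h_r^N)^-\,d\pi$. By martingale
convergence in $L^1(\pi)$ it tends to
$\int\max_rh_r^-\,d\pi=\Lambda^k((k,s))$. This proves \eqref{eqn:main}.

Conversely, assume \eqref{eqn:order} and \eqref{eqn:main}. For $N\ge1$ take
the infinite grid $b_j=-N+(j-1)/N$, $j\ge1$. Since
$d_{rj}(k)^-\le\Lambda^k(I_j)$ for each $r$, we have
$c_{nj}(k)\le\Gamma^k(I_j)$, and so \eqref{eqn:grid} holds for every $J$.
Proposition~\ref{prop:suff} provides stopping times $T_1^N\le\dots\le T_n^N$
with $B_{T_n^N}\sim\mu$ and $\Pr(S_{T_i^N}\ge b_j)=G_i(b_j)$. In particular
the law of $S_{T_i^N}$ converges weakly to $\nu_i$.

Every positive integer $R$ belongs to each of these grids, so
\[
\Pr(T_n^N>t)\le G_n(R)+\Pr(S_t<R).
\]
The laws of $(B,T_1^N,\dots,T_n^N)$ on $C(\R_+)\times\R_+^n$ are therefore
tight. Let $(B,T_1,\dots,T_n)$ have the law of a limit point. The map
$(\omega,t)\mapsto(\omega(t),\sup_{u\le t}\omega(u))$ is continuous, so
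$B_0\sim\lambda$, $B_{T_n}\sim\mu$ and $S_{T_i}\sim\nu_i$. Also
$T_1\le\dots\le T_n$.

It remains to see that the $T_i$ are stopping times. Let $\Fc_t$ be generated
by $(B_{\cdot\wedge t},T_1\wedge t,\dots,T_n\wedge t)$. This vector and the
process $B_{t+\cdot}-B_t$ are continuous functions of $(B,T_1,\dots,T_n)$.
They are independent for each $N$, and hence in the limit. Thus $B$ is a
Brownian motion for $(\Fc_t)$, and so for its usual augmentation. Since
$\{T_i<t\}\in\Fc_t$, each $T_i$ is a stopping time of the augmented
filtration.
\end{proof}

To pass to true martingales we need a one-sided form of the criterion of
\citet{AGY}. We include the short proof.

\begin{lemma}\label{lem:ui}
Let $T$ be a finite stopping time. Then $B_{t\wedge T}$ is uniformly
integrable if and only if $B_T$ is integrable, $\E B_T=\E B_0$, and
$s\Pr(S_T\ge s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Necessity follows from optional stopping and Doob's inequality. Conversely,
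the martingale $B_{t\wedge T\wedge H_s}$ is bounded above by $B_0\vee s$, so
Fatou's lemma gives $B_{t\wedge T\wedge H_s}\le\E[B_{T\wedge H_s}\mid\Fc_t]$.
As $s\to\infty$,
\[
\E|B_{T\wedge H_s}-B_T|\le\E[s+|B_0|+|B_T|;S_T\ge s]\to0.
\]
Hence $B_{t\wedge T}\le\E[B_T\mid\Fc_t]$. The two sides have the same mean, so
they are equal.
\end{proof}

\begin{cor}\label{cor:mart}
Let $\lambda$ and $\mu$ be integrable laws with the same mean. There is a
continuous martingale $(M_t)_{0\le t\le n}$ with $M_0\sim\lambda$,
$M_n\sim\mu$ and $\max_{t\le i}M_t\sim\nu_i$ for $1\le i\le n$ if and only if
\eqref{eqn:order} and \eqref{eqn:main} hold and $sG_n(s)\to0$ as $s\to\infty$.
\end{cor}

\begin{proof}
Given $M$, the Dambis-Dubins-Schwarz theorem provides a Brownian motion with
$M_t=B_{\langle M\rangle_t}$. We take $T_i=\langle M\rangle_i$, and then
$B_{t\wedge T_n}$ is uniformly integrable. Conversely, given finite
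$0=T_0\le\dots\le T_n$ with $B_{t\wedge T_n}$ uniformly integrable, put
$M_n=B_{T_n}$ and
\[
M_t=B_{\sigma_t},\qquad
\sigma_t=\Bigl(T_{i-1}+\frac{t-i+1}{i-t}\Bigr)\wedge T_i
\qquad(i-1\le t<i).
\]
This is a continuous martingale with $\max_{t\le i}M_t=S_{T_i}$. The result
now follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:ui}.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\lambda$ and $\mu$ be integrable laws with the same mean. Let
$b_1<\dots<b_m$ be real, and put $b_0=-\infty$ and $b_{m+1}=\infty$. For
$1\le i\le n$ and $1\le j\le m$ let $G_i(b_j)\in[0,1]$ be given numbers,
non-increasing in $j$. There is a continuous martingale with $M_0\sim\lambda$,
$M_n\sim\mu$ and
\[
\Pr\Bigl(\max_{t\le i}M_t\ge b_j\Bigr)=G_i(b_j)\qquad\text{for all }i,j
\]
if and only if \eqref{eqn:order} holds at $b_1,\dots,b_m$ and \eqref{eqn:grid}
holds for $J=1,\dots,m+1$.
\end{theorem}

\begin{proof}
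We change time as in Corollary~\ref{cor:mart}. Necessity is then
Proposition~\ref{prop:nec}. For sufficiency use Proposition~\ref{prop:suff}.
Definition~\ref{def:T} now has finitely many stages, and each satisfies the
tail estimate of Lemma~\ref{lem:move}. Therefore $s\Pr(S_{T_n}\ge s)\to0$, and
Lemma~\ref{lem:ui} applies.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $n=1$, and we write $G=G_1$.

\begin{remark}
The classical bounds arise when the variation in Remark~\ref{rem:one} is
replaced by a single increment. For a martingale, the increment from $s$ to
$\infty$ gives, for $k<s$,
\[
G(s)\le\frac{C_\mu(k)-C_\lambda(s)}{s-k},
\]
which is the bound of \citet{BD} and \citet{Hobson}. The increment from $k$ to
$s$ gives
\[
G(s)\ge\mu([s,\infty))+\frac{(C_\mu-C_\lambda)(s)-(C_\mu-C_\lambda)(k)}{s-k},
\]
which is the bound of \citet{Perkins} and \citet{HP}.
\end{remark}

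\begin{remark}
Let $B_0=0$ and let $\mu,\nu$ be laws on $[0,\infty)$. Then \eqref{eqn:intro}
is also necessary and sufficient for the existence of a finite stopping time
with $|B_T|\sim\mu$ and $\sup_{t\le T}|B_t|\sim\nu$. For necessity, the proof
of Proposition~\ref{prop:nec} applies unchanged to $|B|$, because $(|B|-k)^+$
is a continuous submartingale for every $k$. For sufficiency we use the
following result of \citet{BY}: a continuous non-negative submartingale, null
at zero, whose increasing part is carried by its zero set, has the law of the
modulus of a continuous martingale. Apply this to $B^+_{t\wedge T}$, with $T$
from Theorem~\ref{thm:main}, and change time.
\end{remark}

\begin{remark}\label{rem:subsets}
Let $\lambda=\delta_0$ and $b_1>0$ in Theorem~\ref{thm:finite}. Put
\[
p_j=G(b_{j-1})-G(b_j),\qquad y_j=b_{j-1}G(b_{j-1})-b_jG(b_j),
\]
reading $bG(b)$ as zero when $b=\pm\infty$. Then $d_{1j}(k)=y_j-kp_j$ for
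$k\le b_{j-1}\vee0$, and both sides are non-positive for larger $k$. Hence
\begin{equation}\label{eqn:atom}
c_{1j}(k)=(y_j-kp_j)^+.
\end{equation}
A sum of positive parts is a maximum over subsets. Optimising over $k$, we see
that, given \eqref{eqn:order}, the conditions \eqref{eqn:grid} amount to
finitely many inequalities. For each non-empty
$D\subseteq\{1,\dots,m+1\}$ we require
\[
\sum_{j\in D}y_j\le\int_{F-p}^{F}Q(v)\,dv,\qquad
p=\sum_{j\in D}p_j,\quad F=\mu((-\infty,b_{\max D})),
\]
where $Q$ is the quantile function of $\mu$.

For example, let $\mu$ be uniform on $[-1,1]$ and let $0<a<b<1$. The
attainable pairs $(P,R)=(G(a),G(b))$ are exactly those with $R\le P$,
\[
1-\sqrt a\le P\le1-a,\qquad 1-\sqrt b\le R\le1-b,
\]
and
\[
(P-R)^2\le\min\bigl\{(b-a)P,\ (1+a)P-(1+b)R\bigr\}.
\]
The first line consists of the Perkins and Az\'ema-Yor bounds. The second
forces $G$ to be H\"older continuous on $(0,1)$, so many laws between these
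bounds are not attainable.
\end{remark}

One might hope that bounds relating two barriers, or some fixed number of
barriers, would already be sufficient. Our last result shows that they are
not, so that arbitrarily many levels must enter any criterion such as
\eqref{eqn:intro}.

\begin{theorem}
Let $m\ge1$ and $0<b_1<\dots<b_m<1$. There are a centred law $\mu$ with four
atoms and numbers $G(b_1),\dots,G(b_m)$ with the following property. Among the
continuous martingales which start at zero and have terminal law $\mu$, none
satisfies all of the equations $\Pr(\max M\ge b_j)=G(b_j)$, but any $m-1$ of
the equations are satisfied by one of them.
\end{theorem}

\begin{proof}
Add a barrier $b_{m+1}=1$. For $1\le j\le m+1$ let $x_j=-1/2$ if $j$ is odd
and $x_j=-3/2$ if $j$ is even. Define
\[
G(b_1)=\frac{-x_1}{b_1-x_1},\qquad
G(b_j)=G(b_{j-1})\,\frac{b_{j-1}-x_j}{b_j-x_j}\quad(2\le j\le m+1).
\]
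In the notation of Remark~\ref{rem:subsets} we then have $p_j>0$ and
$y_j=p_jx_j$ for $j\le m+1$. With $j$ running over this range, put
\[
q=\tfrac12\sum_{j\text{ odd}}p_j,\qquad
q'=\tfrac12\sum_{j\text{ even}}p_j,\qquad
\varepsilon=\tfrac14\min_jp_j,
\]
and let
\[
\mu=(q'-\varepsilon)\delta_{-2}+(q+q'+2\varepsilon)\delta_{-1}
+(q-\varepsilon)\delta_0+G(1)\delta_1.
\]
The restriction $\mu_1$ of $\mu$ to $(-\infty,1)$ has mass
$\sum_jp_j=1-G(1)$ and first moment $-q-3q'=\sum_jy_j=-G(1)$. So $\mu$ is a
centred law. A martingale with terminal law $\mu$ is absorbed at $1$, and
therefore reaches the added barrier with probability $G(1)$ automatically.

By \eqref{eqn:atom}, condition \eqref{eqn:grid} with $J=m+1$ and $k=-1$ reads
$q\le q-\varepsilon$. Thus no martingale satisfies all of the equations.

Now delete the barrier $b_l$, where $l\le m$. This merges layers $l$ and
$l+1$. Let $\Sigma$ be the sum of the functions \eqref{eqn:atom} over the new
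layers below $1$. Since $l$ and $l+1$ have opposite parity,
\[
\Sigma(-1)=q-\tfrac12\min(p_l,p_{l+1})\le q-\varepsilon=C_{\mu_1}(-1).
\]
All the ratios $y_j/p_j$ for these layers lie in $[-2,0]$, so
$\Sigma=C_{\mu_1}$ outside $(-2,0)$. As $\Sigma$ is convex and $C_{\mu_1}$ is
affine on $[-2,-1]$ and on $[-1,0]$, we obtain $\Sigma\le C_{\mu_1}$
everywhere. We have $\mu_b=\mu_1$ for $0<b\le1$, so \eqref{eqn:grid} holds at
every finite barrier. The top layer adds $G(1)(1-k)^+$ to both sides. Finally
$G(b_j)\ge G(1)=\mu([b_j,\infty))$, so \eqref{eqn:order} holds at the
barriers, and Theorem~\ref{thm:finite} provides the required martingale.
\end{proof}

\end{document}
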